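\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\C{\operatorname{C}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\rank{\operatorname{rank}}
\def\depth{\operatorname{depth}}

\begin{document}
\title{Branching of minimal acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a minimal acyclic complex of finitely generated free modules over a commutative local ring is not determined by its part in high degrees. This answers a question of Hughes, Jorgensen and \c{S}ega. More precisely, we construct local rings $(R,\m,k)$ with $\m^3=0$ and complexes of constant rank two that branch in any prescribed finite set of degrees, and we classify all of their branches. Moreover, we prove over an arbitrary local ring that all branches have the same ranks, and deduce that no branching occurs if $\m^3=0$ and $k$ is finite.
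\end{abstract}

\maketitle

\section{Introduction}

The totally reflexive modules of Auslander and Bridger \cite{AB} are the cokernels of the differentials of totally acyclic complexes, that is, of acyclic complexes of finitely generated free modules whose duals are acyclic as well. Over a local ring such a complex can be recovered from any one of its cokernels, provided it is minimal. One half of it is the minimal free resolution of the cokernel, and the other half is dual to the minimal free resolution of the dual module. Over a Gorenstein ring every acyclic complex of finitely generated free modules is totally acyclic. Jorgensen and \c{S}ega \cite{JS2} discovered that this fails in general.

\begin{thm*}[Jorgensen--\c{S}ega]
There exist a local ring $(R,\m)$ with $\m^3=0$ and a minimal acyclic complex $A$ of finitely generated free $R$-modules such that $\Hom_R(A,R)$ is not acyclic.
\end{thm*}

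Christensen and Veliche \cite{CV} then described the ranks that occur in minimal acyclic complexes when $\m^3=0$. Hughes, Jorgensen and \c{S}ega \cite{HJS} investigated how such complexes arise, and raised the following question. We write $A_{\ge s}$ for the part of $A$ in homological degrees at least $s$.

\begin{ques*}
Can a minimal acyclic complex $A$ of finitely generated free modules over a commutative local ring \emph{branch}? In other words, can there be another such complex $B$ with $A_{\ge s}\cong B_{\ge s}$ for some $s$, but $A\not\cong B$?
\end{ques*}

This question is the subject of the thesis of Hughes \cite{H}. Uniqueness is obtained there in several cases, with special attention to graded algebras with Hilbert series $1+et+(e-1)t^2$. Our main result says that branching does occur over algebras of this kind, and it determines all the branches.

\begin{thm}\label{main}
Let $k$ be a field that is not algebraic over a finite field, and let $J$ be a set of $m\ge1$ integers. Then there exist a standard graded $k$-algebra $R$ with Hilbert series
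$$
1+(2m+4)t+(2m+3)t^2
$$
and minimal acyclic complexes $A^p$ of free $R$-modules of rank two, indexed by $p=(p_j)\in(k^2)^J$, such that the following hold.
\begin{enumerate}[\rm(1)]
\item
For each integer $s$, one has $A^p_{\ge s}\cong A^q_{\ge s}$ if and only if $p_j=q_j$ for all $j\in J$ with $j>s$. In particular, the complexes $A^p$ are pairwise non-isomorphic, and they all agree in degrees at least $\max J$.
\item
If $B$ is a minimal acyclic complex of finitely generated free $R$-modules with $B_{\ge s}\cong A^0_{\ge s}$ for some $s$, then $B\cong A^p$ for a unique $p$.
\end{enumerate}
\end{thm}

Rank two is the least possible; see Remark \ref{one}. We also show in Example \ref{four} that branching takes place over the original ring of Jorgensen and \c{S}ega, which has embedding dimension four.

The proof of Theorem \ref{main}(2) uses the next result, which is valid over every local ring. It shows that ranks cannot tell two branches apart. We denote by $I^M_R(t)$ the Bass series of an $R$-module $M$.

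\begin{thm}\label{ranks}
Let $R$ be a local ring and $A$ a minimal acyclic complex of finitely generated free $R$-modules. Fix an integer $s$ and set $M=\Coker(A_{s+1}\to A_s)$. Then
$$
I^M_R(t)=I^R_R(t)\cdot\sum_{i\ge0}(\rank A_{s-1-i})\,t^i .
$$
In particular, if $B$ is another such complex with $A_{\ge s}\cong B_{\ge s}$, then $\rank A_i=\rank B_i$ for all $i\in\Z$.
\end{thm}

As a second application, we show that some hypothesis on the field is needed in Theorem \ref{main}.

\begin{thm}\label{finite}
Let $(R,\m,k)$ be an Artinian local ring with $k$ finite, and let $A$ be a minimal acyclic complex of finitely generated free $R$-modules. Suppose that either of the following holds.
\begin{enumerate}[\rm(a)]
\item $\liminf_{i\to-\infty}\rank A_i<\infty$, or
\item $\m^3=0$.
\end{enumerate}
Then $A$ does not branch.
\end{thm}

We do not decide whether complexes of unbounded rank can branch over a finite ring, and we do not treat infinite algebraic extensions of finite fields. Theorems \ref{ranks} and \ref{finite} are proved in Section 3, and Theorem \ref{main} in Section 4.

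\section{Preliminaries}

All rings are commutative and Noetherian, and $(R,\m,k)$ is a local ring. We put $(-)^*=\Hom_R(-,R)$. The \emph{Bass series} of a finitely generated $R$-module $M$ is
$$
I^M_R(t)=\sum_{n\ge0}\dim_k\Ext^n_R(k,M)\,t^n .
$$
It is non-zero when $M\ne0$. Matrices act on column vectors from the left unless stated otherwise.

\begin{dfn}
Let $A=(\cdots\to A_i\xrightarrow{\partial_i}A_{i-1}\to\cdots)$ be a complex of finitely generated free $R$-modules.
\begin{enumerate}[(1)]
\item
The complex $A$ is \emph{minimal} if $\partial_i(A_i)\subseteq\m A_{i-1}$ for all $i$, and \emph{acyclic} if its homology is zero. It is \emph{totally acyclic} if both $A$ and $A^*$ are acyclic.
\item
We set $A_{\ge s}=(\cdots\to A_{s+1}\to A_s\to0)$ and $\C_s(A)=\Coker\partial_{s+1}$.
\end{enumerate}
From now on, a minimal acyclic complex always consists of finitely generated free modules.
\end{dfn}

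\begin{rem}\label{trunc}
Let $A$ and $B$ be minimal acyclic complexes. Then $A_{\ge s}$ is the minimal free resolution of $\C_s(A)$. Hence $A_{\ge s}\cong B_{\ge s}$ if and only if $\C_s(A)\cong\C_s(B)$. Also, $\C_{s+1}(A)$ is the first syzygy of $\C_s(A)$, and $\C_s(A)\cong\Ker\partial_{s-1}$.
\end{rem}

The following fact is standard. We include the short argument.

\begin{lem}\label{tac}
A minimal totally acyclic complex $A$ does not branch.
\end{lem}

\begin{proof}
Let $B$ be a minimal acyclic complex with $\C_s(B)\cong\C_s(A)$. This module is totally reflexive, so every $\C_i(B)$ has finite Gorenstein dimension. As $\C_i(B)$ is an $n$th syzygy for every $n$, its depth is at least $\depth R$. By the Auslander--Bridger formula \cite{AB} it is totally reflexive. Thus $\Ext^1_R(\C_i(B),R)=0$ for all $i$, and $B^*$ is acyclic.

It follows that the duals of $A_{s-1}\to A_{s-2}\to\cdots$ and $B_{s-1}\to B_{s-2}\to\cdots$ are minimal free resolutions of $\C_s(A)^*$ and $\C_s(B)^*$. Therefore an isomorphism $\C_s(A)\to\C_s(B)$ extends in both directions to an isomorphism $A\to B$.
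\end{proof}

\begin{rem}\label{one}
A minimal acyclic complex of constant rank one does not branch. Indeed, its differentials are elements $x_i$ with $(0:x_i)=(x_{i+1})$. By commutativity, $x_{i-1}\in(0:x_i)=(x_{i+1})$ for all $i$. Hence
$$
(x_{i+2})=(0:x_{i+1})\subseteq(0:x_{i-1})=(x_i)\subseteq(x_{i+2}).
$$
So $(0:x_{i+1})=(x_i)$ for all $i$. The complex is thus totally acyclic, and Lemma \ref{tac} applies.
\end{rem}

We shall use one part of \cite[Theorem B]{CV}.

\begin{thm}[Christensen--Veliche]\label{cv}
Let $R$ be a non-Gorenstein local ring with $\m^3=0\ne\m^2$, and let $A$ be a minimal acyclic complex. Then $\rank A_i$ is constant for $i\ll0$.
\end{thm}

\section{The ranks of a minimal acyclic complex}

In this section we prove Theorems \ref{ranks} and \ref{finite}. The first proof applies the computation of the Bass series of a finite free complex, which goes back to Foxby \cite{F}, to longer and longer segments of $A$.

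\begin{proof}[Proof of Theorem \ref{ranks}]
Fix $n\ge0$ and take an integer $l\ge n+2$. Regard
$$
G=(0\to A_{s-1}\to A_{s-2}\to\cdots\to A_{s-l}\to0)
$$
as a complex in cohomological degrees $0,\dots,l-1$. Its cohomology is $M$ in degree $0$ and $\C_{s-l}(A)$ in degree $l-1$, and it vanishes elsewhere. Since $n<l-1$, the map $M\to G$ induces an isomorphism $\Ext^n_R(k,M)\cong\Ext^n_R(k,G)$.

Let $E$ be the minimal injective resolution of $R$. Then $G\otimes_RE$ is a complex of injective modules in non-negative cohomological degrees, and it is quasi-isomorphic to $G$. We have
$$
\Hom_R(k,G\otimes_RE)\cong G\otimes_R\Hom_R(k,E).
$$
The right-hand side has zero differential, because both $G$ and $E$ are minimal. Consequently,
$$
\dim_k\Ext^n_R(k,M)=\sum_{i=0}^n(\rank A_{s-1-i})\cdot\dim_k\Ext^{n-i}_R(k,R).
$$
This is the asserted formula. Since $I^R_R(t)\ne0$, the module $M$ determines $\rank A_i$ for all $i<s$. It determines the remaining ranks by Remark \ref{trunc}.
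\end{proof}

The next proof is a pigeonhole argument. Finiteness of the ring is used in a related way by Lyle \cite[Theorem 4.1]{L} to establish total reflexivity.

\begin{proof}[Proof of Theorem \ref{finite}]
Note that $R$ is a finite ring. Let $B$ be a minimal acyclic complex with $\C_s(A)\cong\C_s(B)$.

(a) By Theorem \ref{ranks} there is an integer $r$ such that $\rank A_i=\rank B_i\le r$ for infinitely many $i<0$. Up to isomorphism, only finitely many $R$-modules are generated by $r$ elements. Hence, given $u\ge0$, we find $i<j\le-u$ with
$$
\C_i(A)\cong\C_j(A)\quad\text{and}\quad\C_i(B)\cong\C_j(B).
$$
Put $h=j-i$. Taking syzygies, we get for $l\gg0$
$$
\C_i(A)\cong\C_{i+lh}(A)\cong\C_{i+lh}(B)\cong\C_i(B).
$$
Thus $A_{\ge-u}\cong B_{\ge-u}$ for every $u$.

Let $X_u$ be the set of isomorphisms between the parts of $A$ and $B$ in degrees $-u,\dots,u$. These sets are finite and non-empty, and they form an inverse system under restriction. Their inverse limit is therefore non-empty, and any element of it is an isomorphism $A\to B$.

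(b) If $R$ is Gorenstein, then $A$ is totally acyclic and Lemma \ref{tac} applies. Assume that $R$ is not Gorenstein. If $\m^2\ne0$, then (a) holds by Theorem \ref{cv}. If $\m^2=0$, then $\Im\partial_{i+1}=\Ker\partial_i=\m A_i$ for all $i$. This gives $\rank A_{i+1}\ge\rank A_i$, so (a) holds again.
\end{proof}

\section{Construction}

In this section we prove Theorem \ref{main}. We start from an acyclic complex over a ring $S$, and perturb its differentials over a trivial extension $S\ltimes N$. The matrices $D_i$ below come from \cite{JS2}, and $S$ is a variant of the ring used there. Both descend from the examples of Gasharov and Peeva \cite{GP}. The use of a module of Loewy length two that destroys ex\-act\-ness at one prescribed place of such a complex follows the idea of \cite{JS1}.

Fix $k$ and $J$ as in Theorem \ref{main}. By assumption there is an element $\alpha\in k^\times$ of infinite order. Choose $\beta\in k^\times$ that is not an integral power of $\alpha$. If the characteristic is not two, one may take $\beta=-1$. In characteristic two $\alpha$ is transcendental over the prime field, and one may take $\beta=1+\alpha$. Set
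$$
S=k[v,x,y,z]/(v^2,\ x^2,\ y^2,\ z^2,\ xy,\ vx+\alpha xz,\ vy+yz).
$$
Then $S_2$ has basis $vx,vy,vz$. Since $S_2=vS_1$ and $v^2=0$, we have $S_3=0$. For $i\in\Z$ put
$$
D_i=\begin{pmatrix}v&\alpha^{-i}x\\ y&z\end{pmatrix}.
$$

Let $Y$ be a $2\times2$ matrix of linear forms over a graded ring, and let $L$ be a graded module. We say that $Y$ is \emph{column-surjective} on $L$ if the map $L_1^2\to L_2^2$ given by $u\mapsto Yu$ on columns is surjective. We say that $Y$ is \emph{row-surjective} on $L$ if the map given by $w\mapsto wY$ on rows is surjective.

\begin{lem}\label{S}
For each $i\in\Z$ the following hold.
\begin{enumerate}[\rm(1)]
\item The columns of $D_{i+1}$ form a basis of $\{u\in S_1^2\mid D_iu=0\}$.
\item The rows of $D_{i-1}$ form a basis of $\{w\in S_1^2\mid wD_i=0\}$.
\item The matrix $D_i$ is column-surjective and row-surjective on $S$.
\end{enumerate}
In particular, the matrices $D_i$ are the differentials of a minimal acyclic $S$-complex $T$.
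\end{lem}

\begin{proof}
Put $\sigma=\alpha^{-i}$. For $a=a_0v+a_1x+a_2y+a_3z\in S_1$, the coordinates in the basis $vx,vy,vz$ are
\begin{align*}
va&=(a_1,\,a_2,\,a_3),& xa&=(a_0-\alpha^{-1}a_3,\,0,\,0),\\
ya&=(0,\,a_0-a_3,\,0),& za&=(-\alpha^{-1}a_1,\,-a_2,\,a_0).
\end{align*}
We use the same notation for $b\in S_1$.

(1) The equations $va+\sigma xb=0=ya+zb$ are equivalent to
$$
a_2=a_3=b_0=b_1=0,\qquad a_1=\sigma\alpha^{-1}b_3,\qquad b_2=a_0.
$$
So the solutions $(a,b)$ are spanned by $(v,y)$ and $(\sigma\alpha^{-1}x,z)$.

(2) The equations $va+yb=0=\sigma xa+zb$ are equivalent to
$$
a_1=a_3=b_0=b_2=0,\qquad a_2=b_3,\qquad b_1=\alpha\sigma a_0.
$$
So the solutions are spanned by $(v,\alpha\sigma x)$ and $(y,z)$.

(3) Both maps go from an $8$-dimensional space to a $6$-dimensional one, and their kernels have dimension $2$.

Finally, $D_i$ is injective on $S_0^2$. Exactness of $T$ in internal degree one is (1), and in internal degree two it follows from (3).
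\end{proof}

For $j\in J$, let $N^j$ be the graded vector space with basis $e_j,f_j$ in degree one and basis $ve_j,vf_j$ in degree two. We make it a graded $S$-module by letting $v$ act as the notation indicates, and by setting
\begin{align*}
xe_j&=vf_j,& ye_j&=0,& ze_j&=\beta\,ve_j,\\
xf_j&=0,& yf_j&=ve_j,& zf_j&=\alpha^{-j-1}vf_j.
\end{align*}
There are no relations to check, because any product of two variables acts as zero.

\begin{lem}\label{N}
Let $i\in\Z$ and $j\in J$.
\begin{enumerate}[\rm(1)]
\item The map $(N^j_1)^2\to(N^j_2)^2$, $u\mapsto D_iu$, is bijective.
\item The map $(N^j_1)^2\to(N^j_2)^2$, $w\mapsto wD_i$, is bijective if $i\ne j+1$. For $i=j+1$ its kernel is spanned by the row $\varphi_j=(-e_j,\,f_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\sigma=\alpha^{-i}$ and $\delta=\alpha^{-j-1}$. Identify $N^j_2$ with $N^j_1$ by means of $v$. Then $x,y,z$ become endomorphisms $\bar x,\bar y,\bar z$ of $N^j_1$. In the basis $e_j,f_j$ we have
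$$
\bar z-\sigma\bar y\bar x=\begin{pmatrix}\beta-\sigma&0\\0&\delta\end{pmatrix},\qquad
\bar z-\sigma\bar x\bar y=\begin{pmatrix}\beta&0\\0&\delta-\sigma\end{pmatrix}.
$$
The column with entries $a,b$ lies in the kernel in (1) if and only if $a=-\sigma\bar xb$ and $(\bar z-\sigma\bar y\bar x)b=0$. As $\beta\ne\sigma$, this kernel is zero.

The row $(a,b)$ lies in the kernel in (2) if and only if $a=-\bar yb$ and $(\bar z-\sigma\bar x\bar y)b=0$. As $\alpha$ has infinite order, $\delta=\sigma$ holds exactly when $i=j+1$. In that case $b$ is a multiple of $f_j$, and $\bar yf_j=e_j$.
\end{proof}

Set $N=\bigoplus_{j\in J}N^j$, and let $R=S\ltimes N$ be the trivial extension, in which $N^2=0$. This is a standard graded $k$-algebra with $R_3=0$, and it has the Hilbert series stated in Theorem \ref{main}.

Let $\mathcal C$ be the set of sequences $c=(c_i)_{i\in\Z}$ of $2\times2$ matrices with entries in $N_1$ such that $c_i=0$ for $i\gg0$ and
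\begin{equation*}
D_ic_{i+1}+c_iD_{i+1}=0\quad\text{for all }i\in\Z.\tag{$*$}
\end{equation*}
Since $N^2=0$, condition $(*)$ says exactly that $(D_i+c_i)(D_{i+1}+c_{i+1})=0$ over $R$. We write $c_i^j$ for the component of $c_i$ with entries in $N^j$.

\begin{lem}\label{C}
For each $p\in(k^2)^J$ there is a unique $c(p)\in\mathcal C$ with $c(p)^j_j=p_j\varphi_j$ for all $j\in J$, where $p_j$ is regarded as a column. Every element of $\mathcal C$ is of this form. Moreover, $c(p)^j$ depends only on $p_j$, and $c(p)^j_i=0$ for $i>j$.
\end{lem}

\begin{proof}
Condition $(*)$ splits into one condition for each $j\in J$. We solve it for $c^j_i$ by descending induction on $i$, using Lemma \ref{N}(2).

For $i\ne j$, right multiplication by $D_{i+1}$ is bijective. So there is exactly one solution $c^j_i$ for each $c^j_{i+1}$. This forces $c^j_i=0$ for all $i>j$.

For $i=j$ the equation becomes $c^j_jD_{j+1}=0$. It holds if and only if both rows of $c^j_j$ are multiples of $\varphi_j$, that is, $c^j_j=p_j\varphi_j$ for a unique $p_j\in k^2$. The matrices $c^j_i$ with $i<j$ then exist and are uniquely determined.
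\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A^p$ be the complex with $A^p_i=R^2$ and differentials $D_i+c(p)_i$. It is minimal. As $N^2=0$, there is an exact sequence of complexes
$$
0\to T\otimes_SN\to A^p\to T\to0.
$$
The complex $T$ is acyclic by Lemma \ref{S}, and $T\otimes_SN$ is acyclic by Lemma \ref{N}(1). Hence $A^p$ is acyclic.

(1) Suppose that $p_j=q_j$ for all $j\in J$ with $j>s$. Then $c(p)_i=c(q)_i$ for all $i>s$ by Lemma \ref{C}, so that $A^p_{\ge s}=A^q_{\ge s}$.

Conversely, take an isomorphism $A^p_{\ge s}\to A^q_{\ge s}$, and let $g_i\in\operatorname{GL}_2(k)$ be its reduction modulo the maximal ideal in degree $i$. Comparing linear terms, and separating the components in $S$ and in $N$, we obtain
$$
g_{i-1}D_i=D_ig_i,\qquad g_{i-1}c(p)_i=c(q)_ig_i\qquad(i>s).
$$
The coefficients of $v,x,y,z$ in $D_i$ span the space of all $2\times2$ matrices over $k$. So the first equality shows that $g_{i-1}$ and $g_i$ are one and the same scalar matrix. The second now gives $c(p)_i=c(q)_i$ for all $i>s$. Thus $p_j=q_j$ for all $j\in J$ with $j>s$.

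(2) Uniqueness follows from (1). For existence we may enlarge $s$, and so assume that $s\ge\max J$ and $B_{\ge s}=A^0_{\ge s}$. Theorem \ref{ranks} shows that every $B_i$ has rank two. Choose bases, and write the differentials of $B$ as
$$
\partial_i=Y_i+Q_i,
$$
where $Y_i$ has entries in $R_1$ and $Q_i$ has entries in $R_2$. Then $Y_iY_{i+1}=0$ for all $i$, and $\partial_i=D_i$ for $i>s$. We proceed in three steps.

\emph{Step 1. Each $Y_i$ is column-surjective on $R$.}
Suppose that $Y_iu=0$ for some non-zero $u\in k^2$. Then $R_1u\subseteq\Ker\partial_i=\Im\partial_{i+1}$. Hence $R_1u$ lies in the $k$-span of the two columns of $Y_{i+1}$. This is impossible, as $\dim_kR_1>2$. So $Y_i$ is injective on $k^2$.

It follows that an element of $\Im\partial_i$ with entries in $R_2$ has the form $Y_iu$ with $u\in R_1^2$. Since $R_2^2\subseteq\Ker\partial_{i-1}=\Im\partial_i$, the claim follows.

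\emph{Step 2. After a change of bases, $Y_i=D_i+c(p)_i$ for some $p$ and all $i$.}
We show by descending induction that $Y_i$ may be taken congruent to $D_i$ modulo $N$. This is so for $i>s$. Assume it for $i+1$, and let $\overline{Y_i}$ be the image of $Y_i$ over $S$. Then $\overline{Y_i}D_{i+1}=0$, so Lemma \ref{S}(2) gives $\overline{Y_i}=gD_i$ for a matrix $g$ over $k$. By Step 1 the matrix $\overline{Y_i}$ is column-surjective on $S$, whence $g$ is invertible. Changing the basis of $B_{i-1}$ by $g$ completes the induction.

Now the sequence $(Y_i-D_i)$ belongs to $\mathcal C$, and Lemma \ref{C} provides $p$.

\emph{Step 3. The terms $Q_i$ can be removed.}
Put $l=\min J$. For $i\le l$, the matrix $Y_i$ is row-surjective on $N$ by Lemma \ref{N}(2), and on $R/N=S$ by Lemma \ref{S}(3). Hence it is row-surjective on $R$.

We choose $2\times2$ matrices $H_i$ with entries in $R_1$ such that
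$$
Q_i+H_{i-1}Y_i=Y_iH_i\quad\text{for all }i\in\Z.
$$
Start with $H_l=0$. For $i>l$, solve successively for $H_i$ by Step 1. For $i\le l$, solve successively for $H_{i-1}$ by row-surjectivity. Since $R_3=0$, we get
$$
(1+H_{i-1})(Y_i+Q_i)=Y_i(1+H_i).
$$
Therefore the invertible matrices $1+H_i$ form an isomorphism $B\to A^p$.
\end{proof}

\begin{cor}
Let $k$ be as in Theorem \ref{main}. For every $d\ge0$ there is a $d$-dimensional Cohen--Macaulay local $k$-algebra with infinitely many pairwise non-isomorphic minimal acyclic complexes of rank two that agree in all non-negative degrees.
\end{cor}

\begin{proof}
Take $J=\{0\}$, and extend the complexes $A^p$ along the flat map $R\to R[[t_1,\dots,t_d]]$. They remain non-isomorphic, as one sees by reducing modulo $(t_1,\dots,t_d)$.
\end{proof}

The first example below spells out the smallest case of Theorem \ref{main}. The second one is a ring of smaller embedding dimension, over which the ranks are allowed to vary.

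\begin{ex}
Take $k=\mathbb Q$, $\alpha=2$, $\beta=-1$ and $J=\{0\}$. Then $R$ is the quotient of $\mathbb Q[v,x,y,z,e,f]$ by the sixteen quadrics
\begin{gather*}
v^2,\ x^2,\ y^2,\ z^2,\ xy,\ vx+2xz,\ vy+yz,\ e^2,\ ef,\ f^2,\\
xe-vf,\ xf,\ ye,\ yf-ve,\ ze+ve,\ 2zf-vf,
\end{gather*}
and its Hilbert series is $1+6t+5t^2$. For $(a,b)\in\mathbb Q^2$, the complex $A^{(a,b)}$ has the differentials
$$
\partial_i=\begin{pmatrix}v&2^{-i}x\\y&z\end{pmatrix}\ \ (i\ge1),\qquad
\partial_0=\begin{pmatrix}v-ae&x+af\\y-be&z+bf\end{pmatrix}.
$$
The modules $\Coker\partial_0$ are pairwise non-isomorphic. Each of them is an $n$th syzygy for every $n$, and they all have the same first syzygy.
\end{ex}

\begin{ex}\label{four}
Let $\alpha\in k^\times$ have infinite order, and let
$$
R=k[v,x,y,z]/(v^2,\ z^2,\ xy,\ vx+\alpha xz,\ vy+yz,\ vx+y^2,\ vy-x^2)
$$
be the ring of \cite{JS2}. Again $R_2$ has basis $vx,vy,vz$ and $R_3=0$. The table in the proof of Lemma \ref{S} changes only in that
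$$
xa=(a_0-\alpha^{-1}a_3,\,a_1,\,0),\qquad ya=(-a_2,\,a_0-a_3,\,0).
$$
In the equations for the kernel on columns, $b_1=0$ is replaced by $(\sigma-\alpha^{-1})b_1=0$. In those for the kernel on rows, $b_2=0$ is replaced by $(\sigma-1)b_2=0$. So Lemma \ref{S}(1) and column-surjectivity hold for $i\ne1$, while Lemma \ref{S}(2) and row-surjectivity hold for $i\ne0$.

Consequently there is a minimal acyclic complex $A$ with $\partial^A_i=D_i$ for $i\le0$, continued in higher degrees by the minimal free resolution of $\Coker D_0$. Since $(0:_Rv)=(v)$, the complex $P=(\cdots\xrightarrow{v}R\xrightarrow{v}R\xrightarrow{v}\cdots)$ is minimal acyclic too.

Define rows $c_i$ as follows. Put $c_i=0$ for $i\ge0$ and $c_{-1}=(x,y)$, and note that $c_{-1}D_0=0$. For $i\le-2$, use row-surjectivity to choose a row $c_i$ of linear forms with $c_iD_{i+1}=-vc_{i+1}$. The matrices
$$
\partial^B_i=\begin{pmatrix}v&c_i\\0&\partial^A_i\end{pmatrix}
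$$
define a minimal complex $B$. It is an extension of $A$ by $P$, and hence acyclic. It satisfies $B_{\ge-1}=(P\oplus A)_{\ge-1}$.

The differential of $P\oplus A$ in degree $-1$ has the row $(v,0,0)$. If $B$ were isomorphic to $P\oplus A$, then some non-trivial $k$-linear combination of the rows of
$$
\partial^B_{-1}=\begin{pmatrix}v&x&y\\0&v&\alpha x\\0&y&z\end{pmatrix}
$$
would have all its entries in $kv$. The second column shows that such a combination involves only the middle row, and the third column excludes that row. Thus $B\not\cong P\oplus A$, and $P\oplus A$ branches.
\end{ex}

\end{document}
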